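\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Five-Sixths of the Pairwise Maximin Share}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study approximations of the \emph{pairwise maximin share} (PMMS) for indivisible goods and additive valuations. Exact PMMS allocations are now known not to exist in general, even if all agents rank the goods alike, so the question is how close one can get. We introduce a \emph{lazy} form of envy cycle elimination, in which an agent disregards mild envy until the next good makes it matter.

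We prove the following.
\begin{enumerate}
\item For identical rankings, a complete allocation that is both $5/6$-PMMS and $14/15$-EFX can be computed in strongly polynomial time. The best previous PMMS factor was about $0.8091$.
\item For arbitrary additive valuations, a $5/6$-approximation of epistemic PMMS can be computed in strongly polynomial time. The best factors in the literature are about $0.8284$ for existence and $0.8091$ in polynomial time.
\item The factor $5/6$ is optimal, for both notions, among allocations that give the $n$ most valuable goods to $n$ different agents.
\end{enumerate}
We do not improve the non-epistemic guarantee for arbitrary rankings.
\end{abstract}

\section{Introduction}

A set of indivisible goods is to be divided among $n$ agents with additive valuations. When there are two agents, cut-and-choose gives each of them at least the value she could guarantee as the cutter. The \emph{pairwise maximin share} (PMMS) criterion of Caragiannis et al.~\cite{CKMPSW} asks for this guarantee between every two agents. No agent should be able to pool her bundle with another one and cut the union into two parts that she both prefers to her own bundle. For positive valuations, PMMS implies \emph{envy-freeness up to any good} (EFX).

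Whether PMMS allocations always exist was recently answered in the negative by Aziz~\cite{Aziz}, G\"olz~\cite{Golz}, and Bei et al.~\cite{Bei}. Feldman and Nissan~\cite{FN} showed that they can fail to exist even under \emph{identical rankings}, that is, when the agents order the goods in the same way but may disagree on their values. This leaves the problem of determining which fraction of the pairwise maximin share can be guaranteed.

Identical rankings have a special role in this problem. Feldman, Fiat, Nissan, and Ponitka~\cite{FFNP} introduced \emph{epistemic PMMS} (EPMMS), in which each agent may imagine a different division of the goods that she does not hold. They proved that every PMMS guarantee for identical rankings transfers to an EPMMS guarantee for all additive valuations. They then showed that the Envy Cycle Elimination algorithm of Lipton et al.~\cite{LMMS} achieves $4/5$-PMMS under identical rankings, and no more. Feldman and Nissan~\cite{FN} reached $0.8091$ by using a special initial allocation and rotating a cycle only when every agent on it gains a fixed factor.

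The obstacle is that a PMMS guarantee can deteriorate when an agent trades up. Suppose that an agent holds goods of values $\{2,2\}$ and sees a bundle $\{2,2,2\}$. She has her full pairwise maximin share. If she moves to the slightly better bundle $\{2,1,1+\varepsilon\}$, the union can be cut into two parts worth at least $5$ each, and her guarantee falls to about $4/5$. Forbidding all small improvements avoids this, but it allows envied bundles to keep growing, which causes a loss of its own.

Our observation is that these two dangers never occur together. A move can do harm only if the new bundle contains a small good. When goods arrive in decreasing order, the next good is then small as well. It can therefore be added to that bundle safely, and the move is unnecessary.

\subsection{Our Results}

Our main result concerns identical rankings.

\begin{restatable}[Identical Rankings]{theorem}{thmmain}\label{thm:main}
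Let $\beta\in[14/15,1]$. Every instance with additive valuations and identical rankings admits a complete allocation that is simultaneously $\frac{4}{2+3\beta}$-PMMS and $\beta$-EFX, and such an allocation can be computed in strongly polynomial time. In particular, $5/6$-PMMS and $14/15$-EFX can be achieved together.
\end{restatable}

For $\beta=1$ this is the guarantee of~\cite{FFNP}. The trade-off in~\cite{FN} gives $\beta$-EFX and $\frac{4}{4+\beta}$-PMMS for $\beta$ between approximately $0.9436$ and $1$. Since $2+3\beta<4+\beta$ for $\beta<1$, Theorem~\ref{thm:main} improves on it at every such $\beta$, and it covers a longer range.

Through the reduction of~\cite{FFNP}, we obtain a guarantee for all additive valuations.

\begin{restatable}[Additive Valuations]{theorem}{thmepistemic}\label{thm:epistemic}
Every instance with additive valuations admits a complete allocation that is simultaneously $5/6$-EPMMS and $14/15$-EEFX, and such an allocation can be computed in strongly polynomial time.
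\end{restatable}

For comparison, \cite{FN} proves that $2(\sqrt2-1)\approx0.8284$-EPMMS allocations exist, by a lone-divider argument that is not known to run in polynomial time. Its polynomial-time factor is $0.8091$.

Finally, we show that our factor exhausts a natural class of algorithms. The algorithms for identical rankings in~\cite{FFNP,FN}, like ours, place the $n$ top-ranked goods in different bundles.

\begin{restatable}[Separating the Top Goods]{theorem}{thmtight}\label{thm:tight}
For every $n\ge2$ there is an instance with identical additive valuations in which no complete allocation that gives the $n$ most valuable goods to different agents is $\alpha$-EPMMS, or $\alpha$-PMMS, for any $\alpha>5/6$.
\end{restatable}

These results fall short of the main goal in this area, which is to determine the best PMMS factor for arbitrary additive valuations. Our non-epistemic guarantee requires identical rankings. Theorem~\ref{thm:tight} limits a class of algorithms and is not an upper bound on what exists.

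\subsection{Related Works}

\paragraph{PMMS.}
For arbitrary additive valuations, maximizing Nash welfare gives $0.618$-PMMS~\cite{CKMPSW}, and Kurokawa~\cite{Kurokawa} obtained $0.781$. No factor above approximately $0.972$ is possible~\cite{FN}. Dai et al.~\cite{Dai} also claimed the factor $4/5$ for identical rankings; see~\cite{FFNP} for a discussion of that proof.

\paragraph{Envy Cycle Elimination.}
Plaut and Roughgarden~\cite{PR} showed that the algorithm of~\cite{LMMS} gives EFX under identical rankings when the goods are processed in decreasing order. The idea of ignoring envy below a multiplicative threshold appears in~\cite{Kurokawa,AMN,FN}, and our condition (E2) below is of this kind. Our treatment of two-good bundles refines an argument of~\cite{FFNP}. The new ingredients are a threshold that depends on the next good, condition (E3), and its analysis in Lemma~\ref{lem:triples}.

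\paragraph{EFX and Epistemic EFX.}
For arbitrary additive valuations, Prakash~\cite{Prakash} recently proved that complete $1/\sqrt2$-EFX allocations exist. Epistemic EFX (EEFX) is due to Caragiannis et al.~\cite{CGRSV}, who proved its existence using the picking-sequence reduction of Bouveret and Lema\^itre~\cite{BL}.

\paragraph{Identical Valuations.}
When all valuations coincide, giving each good in decreasing order to the poorest agent is the LPT rule for machine covering. Its ratio on $n$ machines is $(3n-1)/(4n-2)$~\cite{CKW}, which equals $5/6$ for $n=2$. Theorem~\ref{thm:main} shows that this two-machine bound can be secured for all pairs of agents at once, even if they agree only on the order of the goods.

\section{Model and Preliminaries}

There is a set $N=\{1,\dots,n\}$ of agents and a set $M$ of $m$ goods. Agent $i$ has an additive valuation $v_i:2^M\to\mathbb R_{\ge0}$. A \emph{partial allocation} is a tuple $X=(X_1,\dots,X_n)$ of disjoint subsets of $M$. It is \emph{complete} if these bundles cover $M$. For $S\subseteq M$, let
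\[
\mu_i(S)=\max_{T\subseteq S}\ \min\{v_i(T),\,v_i(S\setminus T)\}.
\]

\subsection{Fairness Notions}

\begin{definition}[$\alpha$-PMMS and $\beta$-EFX, \cite{CKMPSW,PR}]
Agent $i$ is \emph{$\alpha$-PMMS-satisfied} with $X$ if $v_i(X_i)\ge\alpha\,\mu_i(X_i\cup X_j)$ for all $j\ne i$. She is \emph{$\beta$-EFX-satisfied} with $X$ if $v_i(X_i)\ge\beta\,v_i(X_j\setminus\{g\})$ for all $j\neq i$ and all $g\in X_j$. The allocation is $\alpha$-PMMS (respectively, $\beta$-EFX) if every agent is satisfied in the corresponding sense.
\end{definition}

\begin{definition}[$\alpha$-EPMMS and $\beta$-EEFX, \cite{FFNP,CGRSV}]
A complete allocation $X$ is \emph{$\alpha$-EPMMS} (respectively, \emph{$\beta$-EEFX}) if for every agent $i$ there is a complete allocation $Y^i$ with $Y^i_i=X_i$ with which $i$ is $\alpha$-PMMS-satisfied (respectively, $\beta$-EFX-satisfied). We call $Y^i$ her \emph{certificate}.
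\end{definition}

\subsection{Identical Rankings}

\begin{definition}[Identical Rankings]
An instance has \emph{identical rankings} if the goods can be listed as $g_1,\dots,g_m$ so that $v_i(g_1)\ge\dots\ge v_i(g_m)$ for every agent $i$. We fix such a list and say that $g_s$ \emph{precedes} $g_t$ if $s<t$.
\end{definition}

Ties and goods of value zero are allowed throughout.

\section{Structural Insights}\label{sec:structure}

Fix $\beta\in[14/15,1]$, and set
\begin{equation}\label{eq:params}
\rho=\frac{2+3\beta}{4}\in\Big[\frac65,\frac54\Big],
\qquad
c=2\rho-1=\frac{3\beta}{2}\in\Big[\frac75,\frac32\Big].
\end{equation}
The main case is $\beta=14/15$, $\rho=6/5$, $c=7/5$. This section concerns a single additive valuation, so we write $v$ and $\mu$ without subscripts.

\begin{definition}[Safety]
For disjoint bundles $A$ and $C$, we say that $A$ is \emph{safe against} $C$ if $\mu(A\cup C)\le\rho\,v(A)$.
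\end{definition}

An agent is $(1/\rho)$-PMMS-satisfied exactly when her bundle is safe against every other bundle. We first record some elementary facts. The first one is also used in~\cite{FFNP}.

\begin{lemma}[Basic Bounds]\label{lem:basic}
Let $A$, $C$, and $T$ be pairwise disjoint bundles.
\begin{enumerate}[label=(\alph*)]
\item $\mu(A\cup C\cup T)\le\mu(A\cup C)+v(T)$.
\item If $A$ is safe against $C$, then so is $A\cup T$.
\item If $|C|\le1$ or $v(C)\le c\,v(A)$, then $A$ is safe against $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), delete the goods of $T$ from an optimal cut of $A\cup C\cup T$. Each side loses at most $v(T)$. Part (b) follows from (a) because $\rho\ge1$.

For (c), if $|C|\le1$, then one side of any cut is contained in $A$. If $v(C)\le c\,v(A)$, then $\mu(A\cup C)\le\frac12(1+c)\,v(A)=\rho\,v(A)$.
\end{proof}

Thus a bundle can cause trouble only if it is worth more than $c$ times the agent's own. In our algorithm, every such bundle with more than one good has exactly two or three goods. We treat these two cases in turn.

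\subsection{Bundles of Two Goods}

\begin{lemma}[Pairs]\label{lem:pairs}
Let $C=\{a,b\}$ with $v(a)\ge v(b)$, and let $A$ be a bundle disjoint from $C$ with $v(A)\ge v(a)$. Suppose that $A$ contains a good worth at least $v(a)$, or two goods worth at least $v(b)$ each. Then $A$ is safe against $C$.
\end{lemma}

\begin{proof}
Write $u=v(A)$.

\textbf{Case 1:} some $d\in A$ has $v(d)\ge v(a)$. One side of any cut of $\{d,a,b\}$ has at most one good, so $\mu(\{d,a,b\})\le v(d)$. By Lemma~\ref{lem:basic}(a),
\[
\mu(A\cup C)\le v(d)+v(A\setminus\{d\})=u.
\]

\textbf{Case 2:} two goods $d,e\in A$ are worth at least $v(b)$ each. By Lemma~\ref{lem:basic}(c), we may assume that $v(a)+v(b)>cu$. Since $v(a)\le u$, this gives $v(b)>(c-1)u$, and therefore
\[
v(A\setminus\{d,e\})\le u-2(c-1)u=(3-2c)u.
\]
Consider any cut of $\{a,b,d,e\}$. If $a$ is alone on its side, that side is worth at most $u$. Otherwise the opposite side consists of at most two of $b,d,e$, and is worth at most $v(d)+v(e)\le u$. Hence $\mu(\{a,b,d,e\})\le u$. By Lemma~\ref{lem:basic}(a),
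\[
\mu(A\cup C)\le u+(3-2c)u=(6-4\rho)u\le\rho u,
\]
where the last step uses $\rho\ge6/5$.
\end{proof}

\subsection{Bundles of Three Goods}

The next lemma is the core of the paper. In it, $u$ should be read as an agent's current value and $A$ as a bundle to which she might move. The lemma says that the move is harmless unless $A$ is only a slight improvement and also contains a small good.

\begin{lemma}[Triples]\label{lem:triples}
Let $u\ge0$, and let $C$ consist of three goods, any two of which are together worth at most $u$. Let $A$ be a nonempty bundle disjoint from $C$ with $v(A)\ge u$. If
\[
\beta\,v(A)\ge u
\qquad\text{or}\qquad
v(A)+\min_{h\in A}v(h)\ge cu,
\]
then $A$ is safe against $C$.
\end{lemma}

\begin{proof}
Let $p\ge q\ge r$ be the values of the goods in $C$. Write $a=v(A)$ and $s=\min_{h\in A}v(h)$. Suppose that $A$ is not safe against $C$. We show that both conditions fail.

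By Lemma~\ref{lem:basic}(c) we have $v(C)>ca$. Since $p+q\le u$, we have $r\le u/2$ and $v(C)\le u+r\le 3u/2$. As $c=3\beta/2$, it follows that $\beta a<u$, so the first condition fails. From $cu\le ca<v(C)\le u+r$ we also obtain
\begin{equation}\label{eq:a-r}
a<\frac{u+r}{c}
\qquad\text{and}\qquad
r>(c-1)u .
\end{equation}

Take a cut of $A\cup C$ in which both sides are worth more than $\rho a$. Neither side is contained in $A$. Hence one side, say $S$, has exactly one good of $C$, and the other side has two. These two goods are worth at most $u\le\rho a$, so the other side also contains a good of $A$. Consequently,
\[
\rho a<v(S)\le p+a-s\le(u-r)+a-s,
\]
where we used $p\le u-q\le u-r$. Rearranging and applying~\eqref{eq:a-r}, we get
\begin{align*}
a+s&<(2-\rho)\,a+u-r\\
&<\frac{2-\rho}{c}\,(u+r)+u-r &&(\text{since } a<(u+r)/c)\\
&<(2-\rho)u+(2-c)u &&(\text{since } r>(c-1)u \text{ and } 2-\rho<c)\\
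&=(5-3\rho)u\ \le\ (2\rho-1)u=cu &&(\text{since }\rho\ge6/5).
\end{align*}
So the second condition fails as well.
\end{proof}

\section{Approximating PMMS for Identical Rankings}

In this section we prove our main theorem.

\thmmain*

If $m\le n$, we give each good to a different agent, and both guarantees hold trivially. From now on we assume that $m>n$. The algorithm maintains a partial allocation with nonempty bundles and uses the following graph.

\begin{definition}[Lazy Envy Graph]
Let $X$ be a partial allocation and let $g$ be the next good to be allocated. The graph $G(X,g)$ has vertex set $N$. For $i\ne j$, it contains the edge $i\to j$ if at least one of the following holds.
\begin{enumerate}[label=(E\arabic*)]
\item $X_j$ is a singleton, and either $v_i(X_j)>v_i(X_i)$, or $X_i$ is also a singleton and the good in $X_j$ precedes the good in $X_i$.
\item $\beta\,v_i(X_j)>v_i(X_i)$.
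\item $v_i(X_j)>v_i(X_i)$ and $v_i(X_j)+v_i(g)>c\,v_i(X_i)$.
\end{enumerate}
\end{definition}

Condition (E1) forces the singletons to receive their second goods in reverse order of rank. Condition (E2) yields the EFX guarantee. Condition (E3) makes an agent act on mild envy precisely when the envied bundle could not absorb $g$ and remain within $c$ times her own value.

\begin{algorithm}[t]
\caption{Lazy Envy Cycle Elimination}\label{alg:lazy}
\KwIn{An instance with identical rankings $g_1,\dots,g_m$, where $m>n$, and $\beta\in[14/15,1]$.}
\KwOut{A complete $\frac{4}{2+3\beta}$-PMMS and $\beta$-EFX allocation.}
$X_i\gets\{g_i\}$ for every $i\in N$\;
\For{$t=n+1,\dots,m$}{
  \While{$G(X,g_t)$ has a directed cycle}{
    Give each agent on the cycle the bundle of her successor\;\label{line:rotate}
  }
  Choose an agent $j$ with no incoming edge in $G(X,g_t)$, and set $X_j\gets X_j\cup\{g_t\}$\;\label{line:add}
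}
\Return $X$\;
\end{algorithm}

We begin with termination.

\begin{lemma}[Monotonicity and Running Time]\label{lem:time}
No agent's value decreases during Algorithm~\ref{alg:lazy}. The algorithm terminates after $O(mn^4)$ arithmetic operations and comparisons.
\end{lemma}

\begin{proof}
Every edge $i\to j$ satisfies $v_i(X_j)\ge v_i(X_i)$. Equality is possible only under the second alternative in (E1), which leads from a singleton to a singleton of earlier rank. Such edges alone cannot form a cycle. Hence each execution of Line~\ref{line:rotate} strictly improves some agent and harms no one. Line~\ref{line:add} also harms no one.

For a fixed $t$, the inner loop only permutes the $n$ bundles. Each agent therefore improves at most $n-1$ times, and there are fewer than $n^2$ rotations. If we maintain the values $v_i(X_j)$, each rotation takes $O(n^2)$ operations. When the loop ends, the graph is acyclic and so has a vertex with no incoming edge.
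\end{proof}

We next describe the bundles that an agent can see. We regard a bundle as keeping its identity when it changes hands or receives a good.

\begin{lemma}[Invariant]\label{lem:invariant}
The following holds throughout Algorithm~\ref{alg:lazy}. For every agent $i$ and every bundle $C$ of another agent with $|C|\ge2$, at least one of these statements is true.
\begin{enumerate}
\item[(L)] $v_i(C)\le c\,v_i(X_i)$.
\item[(P)] $C=\{a,b\}$, where $a$ precedes $b$ and $v_i(a)\le v_i(X_i)$. Moreover, every bundle other than $C$ contains a good preceding $a$, or two goods preceding $b$.
\item[(T)] $|C|=3$, any two goods of $C$ are together worth at most $v_i(X_i)$ to $i$, and $X_i$ is safe against $C$ under $v_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially all bundles are singletons, so there is nothing to prove. Fix an agent $i$ and consider one step of the algorithm. Let $g$ be the next good, and let $u=v_i(X_i)$ before the step. Every allocated good precedes $g$, so
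\begin{equation}\label{eq:order}
v_i(h)\ge v_i(g)\qquad\text{for every allocated good } h.
\end{equation}

Agent $i$'s value never decreases, and bundles only grow. Therefore, as long as $C$ receives no good and is held by another agent, (L) and (P) remain true once they hold. So do the first two conditions of (T). For such a bundle, only the safety condition in (T) needs to be checked, and only when $X_i$ changes.

\textbf{Case 1: a cycle is rotated.}
If $i$ is not on the cycle, there is nothing to check. Otherwise she receives a bundle $A$ with $v_i(A)\ge u$, and her former bundle satisfies (L). Let $C\ne A$ be a bundle that satisfied (T) before the rotation. We apply Lemma~\ref{lem:triples} according to the type of the edge that she followed.
\begin{itemize}
\item Under (E1), $A$ is a singleton, so $v_i(A)+\min_{h\in A}v_i(h)\ge2u\ge cu$.
\item Under (E2), $\beta\,v_i(A)>u$.
\item Under (E3), inequality~\eqref{eq:order} gives $v_i(A)+\min_{h\in A}v_i(h)\ge v_i(A)+v_i(g)>cu$.
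\end{itemize}
In each case $A$ is safe against $C$, so (T) is preserved.

\textbf{Case 2: $g$ is added to $X_i$.}
The safety condition in (T) is preserved by Lemma~\ref{lem:basic}(b).

\textbf{Case 3: $g$ is added to the bundle $B$ of another agent $j$.}
We must classify the new bundle $C=B\cup\{g\}$. Recall that $j$ has no incoming edge.

Suppose first that $B=\{a\}$. The absence of an (E1) edge from $i$ gives $v_i(a)\le u$. Let $B'$ be any other bundle, and suppose that it contains no good preceding $a$. Then $B'$ is not a singleton, since otherwise its holder would have an (E1) edge to $j$. So $B'$ contains two goods, and both precede $g$. Thus $C$ satisfies (P) with $b=g$.

Now suppose that $|B|\ge2$. If $v_i(C)\le cu$, then (L) holds. Otherwise the absence of an (E3) edge from $i$ gives $v_i(B)\le u$, and hence
\[
v_i(g)>(c-1)u\ge\tfrac25u .
\]
By~\eqref{eq:order}, three allocated goods are together worth more than $u$, so $|B|=2$. Since $g$ is a least valuable good of $C$, any two goods of $C$ are together worth at most $v_i(B)\le u$. Using~\eqref{eq:order} once more,
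\[
v_i(X_i)+\min_{h\in X_i}v_i(h)\ge u+v_i(g)>cu .
\]
Lemma~\ref{lem:triples}, applied with $A=X_i$, shows that $X_i$ is safe against $C$. Thus $C$ satisfies (T).
\end{proof}

The theorem now follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:time}, Algorithm~\ref{alg:lazy} returns a complete allocation $X$ in strongly polynomial time. Fix two distinct agents $i$ and $j$.

We first show that $X_i$ is safe against $X_j$ under $v_i$. If $X_j$ is a singleton or satisfies (L), this follows from Lemma~\ref{lem:basic}(c). If it satisfies (P), it follows from Lemma~\ref{lem:pairs}, because a good that precedes another is worth at least as much. If it satisfies (T), safety is part of the invariant. By Lemma~\ref{lem:invariant}, these are all the cases. Hence
\[
v_i(X_i)\ge\frac1\rho\,\mu_i(X_i\cup X_j)=\frac{4}{2+3\beta}\,\mu_i(X_i\cup X_j).
\]

For the EFX guarantee, we may assume that $|X_j|\ge2$. Let $g$ be the last good added to this bundle, and let $u$ be agent $i$'s value just before that addition. At that moment, either $i$ held $X_j\setminus\{g\}$ herself, or she had no (E2) edge to its holder. In both cases $\beta\,v_i(X_j\setminus\{g\})\le u\le v_i(X_i)$. Since $g$ is a least valuable good of $X_j$, for every $h\in X_j$ we have
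\[
\beta\,v_i(X_j\setminus\{h\})\le\beta\,v_i(X_j\setminus\{g\})\le v_i(X_i).\qedhere
\]
\end{proof}

\begin{remark}
The analysis in~\cite{FFNP} first perturbs the valuations to remove ties. Here the second alternative in (E1) serves that purpose, so no perturbation is needed.
\end{remark}

\section{Approximating EPMMS for Additive Valuations}

We now drop the assumption of identical rankings.

\thmepistemic*

The reduction used below is that of~\cite{CGRSV,FFNP}, which builds on~\cite{BL}. We include a proof to verify that both guarantees transfer to the same allocation.

\begin{proof}
Let each agent $i$ sort the goods by non-increasing value, breaking ties in a fixed way, and let $\hat v_i(t)$ be the value of her $t$-th good. The additive valuations $\hat v_i$ on $\{1,\dots,m\}$ have identical rankings. Apply Theorem~\ref{thm:main} with $\beta=14/15$ to obtain an allocation $\hat X$. Then, for $t=1,\dots,m$, let the agent who holds $t$ in $\hat X$ pick the first remaining good in her own order. Denote the resulting complete allocation by $X$. All of these steps are strongly polynomial.

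Fix an agent $i$, and identify each good with its position in her order. A good that she picks at step $t$ has position at most $t$. Hence, for every $\ell$,
\[
|X_i\cap\{1,\dots,\ell\}|\ge|\hat X_i\cap\{1,\dots,\ell\}|,
\]
and the reverse inequality holds for the complements of $X_i$ and $\hat X_i$. Let $\pi$ map $\hat X_i$ onto $X_i$, and the complement of $\hat X_i$ onto the complement of $X_i$, preserving order within each of the two parts. Then
\begin{equation}\label{eq:pi}
v_i(\pi(t))\ge\hat v_i(t)\quad\text{for } t\in\hat X_i,
\qquad
v_i(\pi(t))\le\hat v_i(t)\quad\text{for } t\notin\hat X_i .
\end{equation}

We take $Y^i_j=\pi(\hat X_j)$, for $j\in N$, as her certificate. Note that $Y^i_i=X_i$. Write $u=v_i(X_i)$ and $\hat u=\hat v_i(\hat X_i)$, so that $u\ge\hat u$. By~\eqref{eq:pi}, every set $S\subseteq\{1,\dots,m\}$ satisfies
\[
v_i(\pi(S))\le\hat v_i(S)+(u-\hat u).
\]

Let $j\neq i$. Every cut of $Y^i_i\cup Y^i_j$ is the image of a cut of $\hat X_i\cup\hat X_j$. The latter cut has a side $S$ with $\hat v_i(S)\le\frac65\hat u$, and so
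\[
v_i(\pi(S))\le\tfrac65\hat u+(u-\hat u)\le\tfrac65u .
\]
This proves the EPMMS guarantee. Finally, for $t\in\hat X_j$, inequality~\eqref{eq:pi} gives
\[
\tfrac{14}{15}\,v_i\big(Y^i_j\setminus\{\pi(t)\}\big)\le\tfrac{14}{15}\,\hat v_i\big(\hat X_j\setminus\{t\}\big)\le\hat u\le u,
\]
which proves the EEFX guarantee.
\end{proof}

\section{Conclusions and Open Problems}

Letting the envy threshold depend on the next good raises the PMMS guarantee for identical rankings to $5/6$. The same factor follows for EPMMS under all additive valuations. By Theorem~\ref{thm:tight}, proved in Appendix~\ref{app:tight}, any further progress requires placing two of the $n$ top goods in one bundle on some instances.

The main open problem is whether $5/6$-PMMS can be guaranteed for arbitrary rankings. Our proof relies on inequality~\eqref{eq:order} for all agents at once. Without identical rankings, there may be no order of the goods for which it holds.

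It is also open whether $5/6$-PMMS is compatible with exact EFX under identical rankings. Our algorithm loses the factor $14/15$ because it leaves some mild envy unresolved, and we do not know whether this loss is necessary.

\appendix

\section{Tightness of the Factor $5/6$}\label{app:tight}

The construction pads the classical two-machine example for LPT with large goods.

\thmtight*

\begin{proof}
All agents have the same valuation. There are $n-2$ \emph{large} goods of value $7$, and five \emph{small} goods of values $3,3,2,2,2$. Consider a complete allocation $X$ that gives the $n$ most valuable goods to different agents. The two agents who hold a good of value $3$ hold no large good. One of them, say $i$, holds at most one good of value $2$. Thus $u=v_i(X_i)\le5$.

Let $Y$ be any complete allocation with $Y_i=X_i$.

\textbf{Case 1:} some bundle $Y_j$ contains a large good and at least one other good. Cut $X_i\cup Y_j$ by putting this large good alone on one side. This gives $\mu_i(X_i\cup Y_j)\ge\min\{7,u+2\}=u+2\ge\frac75u$.

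\textbf{Case 2:} every large good forms a bundle on its own in $Y$. Then the five small goods are shared between $i$ and exactly one other agent $j$. The cut into $\{3,3\}$ and $\{2,2,2\}$ gives $\mu_i(X_i\cup Y_j)=6\ge\frac65u$.

So agent $i$ has no $\alpha$-EPMMS certificate for any $\alpha>5/6$. Taking $Y=X$ gives the statement for PMMS.
\end{proof}

\end{document}
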